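# Finite-state mutual dimension: exact formulas and the optimal independence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Lutz proved that two normal sequences are jointly normal exactly when their upper finite-state mutual dimension is zero. We remove every hypothesis on one sequence and find the necessary and sufficient hypothesis on the other. The proof uses variational formulas for finite-state mutual dimension that hold for all pairs of sequences. These formulas also show that the characterization by block mutual information rates stated by Case and Lutz is false in general. We determine exactly which sequences satisfy the upper characterization against every partner, with two-sided bounds on its error. We then show that no single limit of block statistics computes the upper mutual dimension of all pairs, although an iterated limit does.

## 1. Introduction

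### 1.1 Definitions

Let $\Sigma=\{0,\dots,k-1\}$ with $k\ge2$. Logarithms and entropies are in base $k$ unless indicated. For sequences $S,T\in\Sigma^\infty$, write $(S,T)$ for the paired sequence over $\Sigma^2$. Write $S{\upharpoonright}n$ for the prefix of length $n$, and $S[J]$ for the restriction to an interval $J$.

A finite-state compressor $C$ is a deterministic finite automaton that emits a binary word on each transition. It is *lossless* if its output $C(w)$ and final state determine its input $w$. For a word $w$ over any finite alphabet, put
$$\rho_r(w)=\min\Big\{\frac{|C(w)|}{|w|\log_2k}: C\text{ is lossless with } r\text{ states}\Big\}.$$
Let $b_\ell(w)$ be $1/\ell$ times the entropy of the empirical distribution of the $\lfloor |w|/\ell\rfloor$ aligned $\ell$-blocks of $w$.

Following Case and Lutz [CL], let $\rho_{r,t}(S:T)$ and $\hat\rho_{r,t}(S:T)$ be the lower and upper limits, as $n\to\infty$, of
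$$\rho_t(S{\upharpoonright}n)+\rho_t(T{\upharpoonright}n)-\rho_r((S,T){\upharpoonright}n).$$
Their lower and upper finite-state mutual dimensions are
$$\mathrm{mdim}=\lim_{r}\lim_{t}\rho_{r,t},\qquad \mathrm{Mdim}=\lim_r\lim_t\hat\rho_{r,t}.$$
We omit the subscript FS throughout. We also consider the opposite order of limits:
$$\mathrm{mdim}^\circ=\lim_t\lim_r\rho_{r,t},\qquad \mathrm{Mdim}^\circ=\lim_t\lim_r\hat\rho_{r,t}.$$
The block mutual information rates $I_\ell(S;T)$ and $\hat I_\ell(S;T)$ are the lower and upper limits of
$$b_\ell(S{\upharpoonright}n)+b_\ell(T{\upharpoonright}n)-b_\ell((S,T){\upharpoonright}n).$$

For a finite alphabet $A$, let $\mathcal M(A)$ be the compact space of shift-invariant probability measures on $A^{\mathbb Z}$. Fix a metric $d$ for its weak topology. For a word $w$, let $e(w)\in\mathcal M(A)$ be the uniform measure on the shifts of the periodic point $\cdots www\cdots$. Its marginals are the cyclic sliding-block distributions of $w$. For a sequence $Z$, let $V(Z)$ be the set of limit points of $e(Z{\upharpoonright}n)$. The sets $V(S)$ and $V(T)$ are the two projections of $V(S,T)$.

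If a process $X$ has law $\mu$, put $h_m(\mu)=H(X_{[0,m)})/m$. These continuous functions decrease to the entropy rate $h(\mu)$. For $\lambda\in\mathcal M(\Sigma^2)$ with marginals $\lambda_1,\lambda_2$, put
$$a(\lambda)=h(\lambda_1)+h(\lambda_2),\qquad i(\lambda)=a(\lambda)-h(\lambda).$$
Define $a_m$ and $i_m$ in the same way from $h_m$. Then $0\le i(\lambda)\le\min\{h(\lambda_1),h(\lambda_2)\}$.

### 1.2 Previous results

The main assertions of [CL], in the numbering of the arXiv version, are the following.

* **(CL1)** Theorems 3.4 and 3.5: the limits in $r$ and $t$ commute, and the mutual dimensions have the usual properties of mutual information, including nonnegativity.
* **(CL2)** Theorem 4.11: $\mathrm{mdim}=\lim_\ell I_\ell$ and $\mathrm{Mdim}=\lim_\ell\hat I_\ell$ for all $S,T$.
* **(CL3)** Theorem 5.2: let $\alpha_1,\alpha_2$ be positive distributions on $\Sigma$, let $S$ be $\alpha_1$-normal, and let $T$ be $\alpha_2$-normal. Then $\mathrm{Mdim}(S:T)=0$ if and only if $(S,T)$ is $(\alpha_1\times\alpha_2)$-normal.

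By the classical equivalence of aligned and sliding normality, $S$ is $\alpha$-normal exactly when $V(S)=\{\alpha^{\mathbb Z}\}$.

For a single sequence, Lutz, Nandakumar and Pulari [LNP] later proved that the finite-state dimensions satisfy
$$\dim(S)=\inf_{V(S)}h,\qquad \mathrm{Dim}(S)=\sup_{V(S)}h.\tag{1}$$
Nandakumar, Pulari and S [NPS] characterized *conditional* finite-state dimension by block entropies and proved a van Lambalgen theorem for relative normality. Shen [Sh] gave further characterizations. Section 8 of [NPS] takes the formulas in (CL2) as the definition of mutual dimension.

On the level of measures, the relation between additive entropy and independence is due to Berg [B1, B2]; see also [GTW]. Kanigowski, Kułaga-Przymus, Lemańczyk and de la Rue [KKLR] characterized orthogonality to deterministic sequences through the Pinsker factors of limit measures.

### 1.3 New results

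For a bounded function $\psi$ on $V$, let $\psi_*$ be its lower semicontinuous envelope *relative to $V$*.

**Theorem 1 (exact formulas).** For all $S,T$, with $V=V(S,T)$,
$$\mathrm{Mdim}=\sup_V i,\qquad \mathrm{mdim}^\circ=\inf_V i,$$
$$\mathrm{mdim}=\min_V(a_*-h),\qquad \mathrm{Mdim}^\circ=\max_V(a-h_*).$$
All four iterated limits exist and keep their values if $\rho_r,\rho_t$ are replaced by the block entropies $b_r,b_t$. Moreover,
$$\mathrm{mdim}\le\liminf_\ell I_\ell\le\limsup_\ell I_\ell\le\mathrm{mdim}^\circ\le\mathrm{Mdim}\le\liminf_\ell\hat I_\ell\le\limsup_\ell\hat I_\ell\le\mathrm{Mdim}^\circ.\tag{2}$$

Call $S$ and $T$ *statistically independent* if every $\lambda\in V(S,T)$ equals $\lambda_1\otimes\lambda_2$. Equivalently, each joint sliding-block frequency minus the product of the two individual frequencies tends to zero. Under the hypotheses of (CL3), this is joint normality.

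The *tail* of a stationary process $X$ is $\Pi(X)=\bigcap_m\sigma(X_{<-m})$. The law of $X$ is a *Kolmogorov measure* if its tail is trivial.

**Theorem 2 (optimal independence theorem).** For each sequence $S$, the following are equivalent.

1. For every sequence $T$, $\mathrm{Mdim}(S:T)=0$ if and only if $S$ and $T$ are statistically independent.
2. Every measure in $V(S)$ is Kolmogorov.

If the second condition fails, the first fails for some $T$ with $\mathrm{Dim}(T)=0$.

Furthermore, let $S,T$ be arbitrary and let $(X,Y)$ have law in $V(S,T)$. For all $\ell\ge1$ and $g\ge0$,
$$I(X_{[0,\ell)};Y)\le(\ell+g)\,\mathrm{Mdim}(S:T)+I(X_{[0,\ell)};X_{<-g}).\tag{3}$$

Theorem 2 contains (CL3) and assumes nothing about $T$. It applies when $S$ is $\alpha$-normal for any $\alpha$, or is generic for a mixing Markov chain. It also applies to sequences without limiting digit frequencies, such as those for which $V(S)$ is an arc of i.i.d. measures. For $\alpha$-normal $S$, the last term of (3) vanishes at $g=0$, which gives a quantitative form of (CL3).

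The validity of (CL2) is governed by
$$\Delta(S)=\lim_{m\to\infty}\ \sup_{V(S)}(h_m-h)\in[0,1].$$
By Dini's theorem, $\Delta(S)=0$ exactly when $h$ is continuous on $V(S)$. By (1), this holds whenever $\dim(S)=\mathrm{Dim}(S)$.

**Theorem 3 (exact range of the block characterization).**

(a) For all $S,T$,
$$\liminf_\ell I_\ell\ge\mathrm{mdim}^\circ-\Delta(S),\qquad \limsup_\ell\hat I_\ell\le\mathrm{Mdim}+\Delta(S).$$

(b) For every $S$ there is a $T$ with
$$\limsup_\ell\hat I_\ell(S;T)\ge\mathrm{Mdim}(S:T)+\Delta(S)^2/4.$$

(c) For every $S$, $\mathrm{mdim}(S:0^\infty)=-\Delta(S)$. If $\Delta(S)=\Delta(T)=0$, then
$$\mathrm{mdim}=\mathrm{mdim}^\circ=\lim_\ell I_\ell,\qquad \mathrm{Mdim}=\mathrm{Mdim}^\circ=\lim_\ell\hat I_\ell.$$

In particular, $\mathrm{Mdim}(S:T)=\lim_\ell\hat I_\ell(S;T)$ holds for every $T$ if and only if $\Delta(S)=0$.

Changing the block statistic cannot repair this characterization. A *block statistic* $F(w)$ is any continuous function of finitely many aligned or sliding block distributions of $w$. A *block quantity* $Q(S,T)$ is any continuous function of finitely many numbers $\liminf_nF((S,T){\upharpoonright}n)$, where each $F$ is a block statistic. Upper limits are included by using $-F$. For example, $I_\ell$ and $\hat I_\ell$ are block quantities.

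**Theorem 4 (two limits are necessary).**

(a) There are $S,T$ with
$$\mathrm{mdim}=-2,\qquad \mathrm{mdim}^\circ=\mathrm{Mdim}=0,\qquad \mathrm{Mdim}^\circ=2,$$
and $I_\ell=0$ for every $\ell$. One can arrange either that $\hat I_\ell\to1$, or that $\liminf\hat I_\ell=0$ and $\limsup\hat I_\ell=1$.

(b) Let $(Q_\ell)$ be any sequence of block quantities. Then some pair satisfies $\limsup_\ell|Q_\ell-\mathrm{Mdim}|\ge\frac12$, and some pair satisfies $\limsup_\ell|Q_\ell-\mathrm{mdim}^\circ|\ge\frac14$.

The constant $\frac12$ is optimal, because the constant estimate $Q_\ell=\frac12$ achieves it. Theorem 1 shows that an iterated limit of block quantities does suffice.

Thus (CL1) and (CL2) are false as stated. The gap is in the proof of [CL, Theorem 3.4], which chooses $c$ with $\lim_r\rho_{r,c}$ arbitrarily close to $\lim_r\lim_t\rho_{r,t}$. The existence of such $c$ is equivalent to the interchange being proved. Corollary 6 shows that $\mathrm{mdim}^\circ$ is the appropriate lower mutual dimension. None of our proofs uses (CL1)–(CL3).

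## 2. Preliminaries

**Mixtures.** For a finite or countable probability vector $p$ with $H(p)<\infty$,
$$\sum_qp_qh_m(\mu_q)\le h_m\Big(\sum_qp_q\mu_q\Big)\le\sum_qp_qh_m(\mu_q)+\frac{H(p)}m.\tag{4}$$
Hence $h$, $a$ and $i$ are affine for such mixtures.

**Splitting.** Suppose words $w_n$, with $|w_n|\to\infty$, are each cut into a fixed number of pieces. If the relative lengths tend to $\theta_q$ and the measures $e(\cdot)$ of the pieces tend to $\mu_q$, then $e(w_n)\to\sum\theta_q\mu_q$. By compactness, these limits exist along a subsequence. Consequently, for contiguous subwords $w_n'$ of $w_n$,
$$e(w_n)\to\mu,\quad e(w_n')\to\mu',\quad |w_n'|/|w_n|\to\kappa\quad\Longrightarrow\quad\kappa\, h(\mu')\le h(\mu).\tag{5}$$

**Monotone limits.** If upper semicontinuous functions $\phi_m$ decrease to a bounded function $\phi$ on a compact set, then
$$\max\phi_m\to\max\phi.\tag{6}$$
Indeed, the nested nonempty compact sets $\{\phi_m\ge\lim_j\max\phi_j\}$ have a common point. The dual statement holds for minima of increasing lower semicontinuous functions. Also, $\inf(\psi+\phi)=\min(\psi_*+\phi)$ when $\psi$ is bounded and $\phi$ is continuous.

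**Comparing complexities.** Put $s_m(w)=h_m(e(w))$. For a word $w=(u,v)$ over $A\times B$, define the conditional versions
$$\tilde b_m(w)=b_m(w)-b_m(v),\qquad \tilde s_m(w)=s_m(w)-s_m(v).$$

For two families of functions on words, write $f\preceq g$ if the following holds. For every $m$, every $\varepsilon>0$ and all sufficiently large $\ell$, we have $f_\ell(w)\le g_m(w)+\varepsilon$ for all sufficiently long $w$. The length threshold may depend on $\ell$. This relation is transitive.

The next lemma collects estimates in the style of Ziv and Lempel [ZL]; compare [Sh].

**Lemma 5.** We have $\tilde s\preceq\tilde b\preceq\tilde s$. Also $f\preceq g$ for all $f,g\in\{\rho,b,s\}$.

*Proof.* Conditional entropy is a continuous, concave function of the joint distribution. We use both properties.

*$\tilde s\preceq\tilde b$.* Take the $\ell$-block of $w$ at a uniformly random cyclic position. Conditioning on this position modulo $m$ lowers its conditional entropy by at most $\log m$. Given the residue, the block splits into at most $\ell/m$ aligned $m$-blocks and fewer than $2m$ other symbols. Each of these $m$-blocks has law within $o(1)$ of the aligned distribution as $|w|\to\infty$. Subadditivity gives
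$$\tilde s_\ell(w)\le\tilde b_m(w)+\frac{\log m+2m\log|A|}{\ell}+o(1).\tag{7}$$

*$\tilde b\preceq\tilde s$.* Let $(X,Y)$ be a uniformly random aligned $\ell$-block. Cut it into $m$-blocks at each of the $m$ possible offsets, and average the resulting subadditivity inequalities:
$$H(X\mid Y)\le\frac1m\sum_{j=0}^{\ell-m}H(X_{[j,j+m)}\mid Y_{[j,j+m)})+2m\log|A|.$$
By concavity, the sum is at most $\ell$ times the conditional entropy of the average of these $m$-block laws. That average is within $m/\ell+\ell/|w|$, in total variation, of the $m$-marginal of $e(w)$. Uniform continuity gives the claim.

Taking $|B|=1$ gives $s\preceq b\preceq s$.

*$s\preceq\rho$.* Let $C$ be lossless with $m$ states, and put $D=\lceil\ell\log_2|A|\rceil$. For $x\in A^\ell$, let $L(x)$ be the least output length on input $x$ from a reachable state, truncated at $D$. A reachable starting state, the ending state and the output together determine $x$. So at most $m^22^j$ words have $L(x)=j$; for $j=D$ this is trivial.

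Thus any random $\ell$-block has entropy at most $\mathbb EL+\log_2(m^2(D+1))$ bits. Among the cyclic $\ell$-windows of $w$, fewer than $\ell$ wrap around, and each transition lies in at most $\ell$ windows. For a uniformly random window, therefore, $\mathbb EL\le\ell(|C(w)|+D)/|w|$. Hence
$$s_\ell(w)\le\rho_m(w)+\frac{\log(m^2(D+1))}{\ell}+o(1).$$

*$\rho\preceq b$.* Let $N$ be a multiple of $m$. Take a Shannon prefix code for the average of the aligned $N$-block distribution of $w$ and the uniform distribution. Buffering and encoding $N$-blocks gives a lossless compressor whose number of states depends only on $N$ and $A$. Unreachable states may be added. For all large $\ell$, therefore,
$$\rho_\ell(w)\le b_N(w)+2/N\le b_m(w)+2/N+o(1).$$
The last step uses subadditivity and concavity. Now choose $N$ large.

Transitivity gives the remaining relations. ∎

## 3. Proof of Theorem 1

Let $\mathcal F$ be the set of all functions $\rho_m,b_m,s_m$. Fix $\mathrm L\in\{\liminf,\limsup\}$. For $p,q\in\mathcal F$, put
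$$G(p,q)=\mathop{\mathrm L}_{n\to\infty}\big[q(S{\upharpoonright}n)+q(T{\upharpoonright}n)-p((S,T){\upharpoonright}n)\big].$$

Let $f\in\{\rho,b,s\}$, $p_0\in\mathcal F$ and $\varepsilon>0$. By Lemma 5, for all large $m$ and simultaneously for all $p,q$,
$$G(p,f_m)\le G(p,p_0)+\varepsilon,\qquad G(f_m,q)\ge G(p_0,q)-\varepsilon.$$
So $\lim_tG(p,f_t)=\inf_qG(p,q)$ and $\lim_rG(f_r,q)=\sup_pG(p,q)$. The uniformity in $p$ and $q$ then gives
$$\lim_r\lim_tG(f_r,f_t)=\sup_p\inf_qG(p,q),\qquad \lim_t\lim_rG(f_r,f_t)=\inf_q\sup_pG(p,q).$$
Thus the iterated limits exist and do not depend on $f$. Moreover,
$$\inf_qG(b_\ell,q)\le G(b_\ell,b_\ell)\le\sup_pG(p,b_\ell).$$
Letting $\ell\to\infty$ proves every inequality in (2) except $\mathrm{mdim}^\circ\le\mathrm{Mdim}$.

Now take $f=s$. By continuity, $G(s_r,s_t)$ equals $\min_V(a_t-h_r)$ for $\mathrm L=\liminf$, and $\max_V(a_t-h_r)$ for $\mathrm L=\limsup$. Two suprema commute, as do two infima. Together with (6) and its dual, this gives
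$$\begin{aligned}
\mathrm{Mdim}&=\lim_r\max_V(a-h_r)=\sup_V(a-h),\\
\mathrm{mdim}^\circ&=\lim_t\min_V(a_t-h)=\inf_V(a-h),\\
\mathrm{mdim}&=\lim_r\inf_V(a-h_r)=\lim_r\min_V(a_*-h_r)=\min_V(a_*-h),\\
\mathrm{Mdim}^\circ&=\lim_t\sup_V(a_t-h)=\lim_t\max_V(a_t-h_*)=\max_V(a-h_*).
\end{aligned}$$
The remaining inequality of (2) follows from the first two lines. ∎

**Corollary 6.** The quantities $\mathrm{mdim}^\circ$ and $\mathrm{Mdim}$ are symmetric and nonnegative. They satisfy
$$\mathrm{mdim}^\circ(S:T)\le\dim(S),\qquad \mathrm{Mdim}(S:T)\le\mathrm{Dim}(S),$$
with equality when $T=S$. Neither increases when $S$ is replaced by its image $S'$ under a deterministic letter-to-letter finite-state transducer.

*Proof.* All but the last assertion follow from Theorem 1, (1) and the corresponding properties of $i$.

For the last, suppose the transducer has $N$ states, and let $(X,X',Y)$ have law in $V(S,S',T)$. Each input block has at most $N$ possible output blocks. Hence
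$$I(X'_{[0,\ell)};Y_{[0,\ell)})\le I(X_{[0,\ell)};Y_{[0,\ell)})+\log N.$$
Divide by $\ell$ and let $\ell\to\infty$. The set $V(S,S',T)$ projects onto both $V(S,T)$ and $V(S',T)$, so Theorem 1 applies. ∎

## 4. Proof of Theorem 2

We begin with a classical fact about processes, of the kind studied in [B1, B2]. We include a proof because our measures need not be ergodic.

**Lemma 7.** Let $(X,Y)$ have law $\lambda\in\mathcal M(\Sigma^2)$. For every $\ell\ge1$,
$$\ell\, i(\lambda)=I(X_{[0,\ell)};Y\mid X_{<0}).\tag{8}$$
Moreover, $i(\lambda)=0$ if and only if $X$ and $Y$ are conditionally independent given $\Pi(X)$.

*Proof.* The chain rule, stationarity and martingale convergence give Pinsker's formula:
$$h(\lambda)-h(\lambda_2)=\lim_n\frac1n\sum_{j=0}^{n-1}H(X_0\mid X_{[-j,0)},Y_{[-j,n-j)})=H(X_0\mid X_{<0},Y).\tag{9}$$
Subtracting this from $h(\lambda_1)=H(X_0\mid X_{<0})$ gives (8) for $\ell=1$. The chain rule gives the general case.

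Suppose $i(\lambda)=0$. By (8) and stationarity, $X_{\ge-m}$ and $Y$ are conditionally independent given $X_{<-m}$, for every $m$. So each $E\in\sigma(Y)$ satisfies $\mathbb P(E\mid X)=\mathbb P(E\mid X_{<-m})$. Reverse martingale convergence yields
$$\mathbb P(E\mid X)=\mathbb P(E\mid\Pi(X)),$$
which is the asserted conditional independence.

Conversely, this identity implies $\mathbb P(E\mid X_{\le0})=\mathbb P(E\mid X_{<0})$ for all $E\in\sigma(Y)$. Hence $i(\lambda)=0$ by (8). ∎

**Inequality (3).** By the chain rule,
$$I(X_{[0,\ell)};Y)\le I(X_{[0,\ell)};X_{<-g})+I(X_{[-g,\ell)};Y\mid X_{<-g}).$$
The last term equals $(\ell+g)i(\lambda)$ by (8), and $i(\lambda)\le\mathrm{Mdim}(S:T)$ by Theorem 1.

**Condition 2 implies condition 1.** By Theorem 1, $\mathrm{Mdim}(S:T)=0$ exactly when $i$ vanishes on $V(S,T)$. Every $\lambda\in V(S,T)$ has $\lambda_1\in V(S)$, so $\Pi(X)$ is trivial. Lemma 7 then says that $i(\lambda)=0$ exactly when $\lambda$ is a product.

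**Condition 1 implies condition 2.** We lift a zero-entropy factor to a sequence, in the spirit of [KKLR].

Suppose $X$ has law $\mu\in V(S)$ and has a tail event $B$ with $0<\mu(B)<1$. Put $Y_n=\mathbf 1_B(\sigma^nX)$, where $\sigma$ is the shift. Let $\lambda$ be the law of $(X,Y)$. It is not a product, since $Y_0$ is a nonconstant function of $X$.

The tail is shift-invariant, so $Y$ is $\Pi(X)$-measurable. Thus $i(\lambda)=0$ by Lemma 7. Formula (9), with the coordinates exchanged, gives $h(\lambda)=h(\mu)$. Therefore $h(\lambda_2)=0$.

Choose $\{0,1\}$-valued functions $f_j$, each depending on finitely many coordinates, with $\mu(f_j\ne\mathbf 1_B)\to0$. The laws $\lambda^{(j)}$ of $(X_n,f_j(\sigma^nX))_n$ converge to $\lambda$.

Since $\mu\in V(S)$, we can choose $n_j>j\,n_{j-1}$ with the following property. If $y_j$ is obtained by applying $f_j$ cyclically to $S{\upharpoonright}n_j$, then $z_j=(S{\upharpoonright}n_j,y_j)$ satisfies $d(e(z_j),\lambda^{(j)})<1/j$. Thus $e(z_j)\to\lambda$ and $e(y_j)\to\lambda_2$.

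Fix $0<\varepsilon<1$. For all large $j$ the intervals $[\varepsilon n_j,n_j)$ are disjoint. Let $T$ agree with $y_j$ on each of these intervals, and let $T$ be $0$ elsewhere.

We show that $\mathrm{Dim}(T)=0$. Suppose $e(T{\upharpoonright}n)\to\nu$ along a subsequence. Define $j=j(n)$ by $\varepsilon n_j\le n<\varepsilon n_{j+1}$, and put $J=[\varepsilon n_j,\min\{n,n_j\})$. Outside $J$, the word $T{\upharpoonright}n$ has at most $n_{j-1}=o(n)$ nonzero symbols.

Pass to a subsequence with $|J|/n\to\theta$. If $\theta=0$, then $\nu$ is the point mass at the zero sequence. If $\theta>0$, we may also assume that $e(y_j[J])\to\nu'$ and $|J|/n_j\to\kappa$, where $\kappa\ge\varepsilon\theta>0$. Then (5) gives $h(\nu')=0$, and so $h(\nu)=\theta h(\nu')=0$. By (1), $\mathrm{Dim}(T)=0$. Corollary 6 gives $\mathrm{Mdim}(S:T)=0$.

Finally, $(S,T){\upharpoonright}n_j$ differs from $z_j$ only in its first $\lceil\varepsilon n_j\rceil$ positions. Some element of $V(S,T)$ therefore differs from $\lambda$ by at most $\varepsilon$ on every cylinder. The product measures form a closed set that does not contain $\lambda$. For small enough $\varepsilon$, this element is not a product, so $S$ and $T$ are not statistically independent. ∎

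## 5. Proof of Theorem 3

Write $\Delta=\Delta(S)$.

### Part (a)

Let $V=V(S,T)$, and put $c_t(\lambda)=h_t(\lambda)-h_t(\lambda_2)$ and $c=\lim_tc_t$. The conditional entropies $tc_t$ are subadditive. Hence $c_t\ge c$, and $c_{2^j}$ decreases to $c$. We have $i(\lambda)=h(\lambda_1)-c(\lambda)$. The expression defining $I_\ell$ and $\hat I_\ell$ equals
$$b_\ell(S{\upharpoonright}n)-\tilde b_\ell((S,T){\upharpoonright}n).$$
Fix $\varepsilon>0$, and choose $m$ with $h_m\le h+\Delta+\varepsilon$ on $V(S)$.

For each large $\ell$, Lemma 5 provides a $t$ such that $b_\ell\le s_m+\varepsilon$ and $\tilde b_\ell\ge\tilde s_t-\varepsilon$ on long words. Hence
$$\hat I_\ell\le\max_{\lambda\in V}[h_m(\lambda_1)-c_t(\lambda)]+2\varepsilon\le\sup_Vi+\Delta+3\varepsilon.$$

For the lower bound, fix $t=2^j$. For each large $\ell$, Lemma 5 provides a $t'$ such that $\tilde b_\ell\le\tilde s_t+\varepsilon$ and $b_\ell\ge s_{t'}-\varepsilon$ on long words. Since $h_{t'}\ge h\ge h_m-\Delta-\varepsilon$ on $V(S)$,
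$$\liminf_\ell I_\ell\ge\min_{\lambda\in V}[h_m(\lambda_1)-c_{2^j}(\lambda)]-\Delta-3\varepsilon.$$
By the dual of (6), the minimum tends to $\min_V[h_m(\lambda_1)-c(\lambda)]\ge\inf_Vi$ as $j\to\infty$. Letting $\varepsilon\to0$ proves (a).

### Part (c)

If $T=0^\infty$, then $a(\lambda)=h(\lambda_1)$ and $h_r(\lambda)=h_r(\lambda_1)$ on $V(S,T)$. The computation in Section 3 gives
$$\mathrm{mdim}(S:0^\infty)=\lim_r\inf_{V(S)}(h-h_r)=-\Delta.$$

If $\Delta(S)=\Delta(T)=0$, then $a$ is continuous on $V=V(S,T)$. So $a_*=a$ and $\max_V(a-h_*)=\sup_V(a-h)$. Theorem 1 now gives the stated equalities.

### Part (b)

If $\Delta=0$, the claim follows from (2). Assume $\Delta>0$, and put $\eta=\Delta/2$.

We find windows in which the block entropy of $S$ exceeds its entropy rate. In those windows we copy $S$ into $T$, adding a random pad. The pad has little entropy at the block length of interest, but it makes $T$ independent of $S$ at much shorter lengths.

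**Step 1: finding windows.** Let $W$ be the set of limit points of $e(S[\lfloor(1-\eta)v\rfloor,v))$ as $v\to\infty$.

Let $\mu\in V(S)$, with $e(S{\upharpoonright}n)\to\mu$ along a subsequence. Cut $[0,n)$ at the points $n^{(0)}=n$ and $n^{(q+1)}=\lfloor(1-\eta)n^{(q)}\rfloor$. Splitting and a diagonal subsequence give
$$\mu=\sum_{q\ge0}p_q\mu_q,\qquad \mu_q\in W,\quad p_q=\eta(1-\eta)^q.$$
By (4),
$$h_m(\mu)-h(\mu)\le\sup_W(h_m-h)+H(p)/m.$$
Since $\sup_{V(S)}(h_m-h)\ge\Delta$ for every $m$, there are measures $\omega_\ell\in W$ with
$$h_{\ell^2}(\omega_\ell)-h(\omega_\ell)\ge\Delta-o(1)\qquad(\ell\to\infty).\tag{10}$$

Choose an infinite set $\Lambda$ along which $h(\omega_\ell)$ converges to a number $\gamma$. By (10), $\gamma\le1-\Delta$. Hence $(1-\eta)(\gamma+\eta)\ge\gamma+\eta^2$. After removing finitely many elements of $\Lambda$, we may assume
$$h(\omega_\ell)\le(1-\eta)(\gamma+\eta)\qquad(\ell\in\Lambda).\tag{11}$$

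**Step 2: defining $T$.** Let $\ell_1,\ell_2,\dots$ list the elements of $\Lambda$, each infinitely often. Choose successive disjoint intervals $J_j=[u_j,v_j)$, with endpoints divisible by $\ell_j$, such that
$$\frac{u_j}{v_j}\to1-\eta,\qquad\frac{v_{j-1}}{u_j}\to0,\qquad v_j\ge\ell_j^2,\qquad d\big(e(S[J_j]),\omega_{\ell_j}\big)\to0.$$
This is possible by the definition of $W$. Rounding the endpoints has a negligible effect when $v_j$ is large enough.

For each aligned $\ell_j$-block in $J_j$, independently choose a uniformly random *seed*, a word of length $\lfloor\sqrt{\ell_j}\rfloor$. Repeat the seed periodically to fill the block, and call the result the pad. On $J_j$, let $T$ be $S$ plus the pad, symbol by symbol modulo $k$. Let $T$ be $0$ outside the intervals $J_j$.

Fix $x,y\in\Sigma^m$, an index $j$ with $\ell_j\ge m^2$, and an initial segment $J$ of $J_j$. Let $N_x$ count the occurrences of $x$ in $S[J]$ that lie within a single aligned $\ell_j$-block. Let $N_{xy}$ count those among them at which $T$ reads $y$.

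Any $m$ consecutive pad symbols within a block are independent and uniform. Thus $N_{xy}$ has mean $k^{-m}N_x$. It is a sum of at most $v_j/\ell_j$ independent variables with values in $[0,\ell_j]$. By Hoeffding's inequality and $\ell_j\le v_j^{1/2}$, the estimate
$$|N_{xy}-k^{-m}N_x|\le v_j^{7/8}\tag{12}$$
fails with probability at most $2\exp(-2v_j^{1/4})$.

There are at most $v_j$ choices of $J$, and $\sum_jv_j\exp(-2v_j^{1/4})<\infty$. By Borel–Cantelli, we can fix the seeds so that, for each $m,x,y$, inequality (12) holds for all large $j$ with $\ell_j\ge m^2$ and all initial segments $J$.

**Step 3: the block information is large.** Fix $\ell\in\Lambda$, and take $j$ with $\ell_j=\ell$. Let $(X,Y)$ be a uniformly random aligned $\ell$-block of $(S,T){\upharpoonright}v_j$. Let $E$ indicate whether this block lies in $J_j$.

Given $E=1$, the word $X$ is determined by $Y$ and the seed. So $H(X\mid Y,E=1)\le\sqrt\ell$. Therefore
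$$I(X;Y)\ge I(X;Y\mid E)-H(E)\ge\frac{|J_j|}{v_j}\big(\ell\, b_\ell(S[J_j])-\sqrt\ell\big)-1.$$
By (7), $b_\ell\ge s_{\ell^2}-3/\ell-o(1)$ on long words over $\Sigma$. Letting $j\to\infty$ with $\ell_j=\ell$ gives
$$\hat I_\ell\ge\eta\big(h_{\ell^2}(\omega_\ell)-3/\ell-\ell^{-1/2}\big)-1/\ell.$$
By (10),
$$\limsup_\ell\hat I_\ell\ge\eta(\gamma+\Delta).\tag{13}$$

**Step 4: the mutual dimension is small.** Suppose $e((S,T){\upharpoonright}n)\to\lambda$ along a subsequence. Define $j=j(n)$ by $u_j<n\le u_{j+1}$, and put $J=J_j\cap[0,n)$. Pass to a further subsequence so that
$$|J|/n\to\theta,\qquad |J|/|J_j|\to\kappa,\qquad e((S,T)[J])\to\lambda',$$
and so that $\ell_j$ is either constant or tends to infinity.

Outside $J$, the word $T{\upharpoonright}n$ has at most $v_{j-1}=o(n)$ nonzero symbols. A measure whose second marginal is a point mass has $i=0$. Splitting and affinity therefore give $i(\lambda)=\theta\, i(\lambda')$. We may assume $\theta>0$. Since $n>u_j$, we also have $\theta\le\kappa\eta/(1-\eta)$.

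*Case 1: $\ell_j=\ell$ is constant.* By (5), $\kappa h(\lambda_1')\le h(\omega_\ell)$. Hence (11) gives
$$i(\lambda)\le\theta h(\lambda_1')\le\frac{\eta}{1-\eta}h(\omega_\ell)\le\eta(\gamma+\eta).$$

*Case 2: $\ell_j\to\infty$.* Since $\theta>0$, the ratio $|J|/v_j$ is bounded away from zero. For fixed $m$, at most $mv_j/\ell_j=o(|J|)$ windows of length $m$ cross a block boundary. Dividing (12) by $|J|$ shows that $\lambda'(x,y)=k^{-m}\lambda_1'(x)$ for all $x,y\in\Sigma^m$. So $\lambda'$ is a product and $i(\lambda)=0$.

Theorem 1 now gives $\mathrm{Mdim}(S:T)\le\eta(\gamma+\eta)$. Subtracting this from (13) leaves at least $\eta(\Delta-\eta)=\Delta^2/4$. ∎

## 6. Proof of Theorem 4

We use Sigmund's theorem [Si] for the full shift: *every nonempty compact connected subset of $\mathcal M(A)$ equals $V(Z)$ for some sequence $Z$.* Applied to singletons, it shows that the periodic measures $e(w)$ are dense in $\mathcal M(A)$. Periodic measures have zero entropy.

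Call $Z$ *balanced* if, for every $\ell$, the aligned $\ell$-block distribution of $Z{\upharpoonright}n$ and the $\ell$-marginal of $e(Z{\upharpoonright}n)$ differ by $o(1)$.

**Lemma 8.** Every nonempty compact connected $V\subseteq\mathcal M(A)$ equals $V(Z)$ for some balanced $Z$.

*Proof.* Take a sequence given by Sigmund's theorem, and cut it into consecutive words $z_j$ of length $j^2$. Fix a letter $0\in A$. Let $Z$ be the concatenation of the words $0^{\xi_j}z_j0^{j-\xi_j}$, where the $\xi_j$ are independent and uniform on $\{0,\dots,j-1\}$.

The first $N$ of these words have total length of order $N^3$. The inserted symbols, and an incomplete next word, account for $O(N^2)$ positions. Hence $V(Z)=V$.

Fix $x\in A^\ell$. The numbers of occurrences of $x$ inside $z_j$ that are aligned in $Z$ are independent as $j$ varies. The $j$-th is at most $j^2$. Its mean is $1/\ell+O(1/j)$ times the total number of occurrences of $x$ in $z_j$. Since $\sum j^4/j^6<\infty$, Kolmogorov's strong law shows that the sum of the first $N$ counts almost surely differs from its mean by $o(N^3)$. This holds simultaneously for all $x$, so $Z$ is almost surely balanced. ∎

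If $\lambda_s\to\beta$ in $\mathcal M(\Sigma^2)$, the set
$$\mathrm{St}(\beta;(\lambda_s))=\bigcup_s\{(1-\theta)\beta+\theta\lambda_s:0\le\theta\le1\}$$
is compact and connected. By Lemma 8 it equals $V(S,T)$ for a balanced pair. Since $i$ is affine, its supremum and infimum on this set are those on $\{\beta\}\cup\{\lambda_s\}_s$.

Let $U$ be the uniform i.i.d. measure on $(\Sigma^2)^{\mathbb Z}$. For $s\ge0$, let $D_s$ be the law of $(X_n,X_{n+s})_n$, where $X$ is uniform i.i.d. over $\Sigma$. Then
$$a(U)=h(U)=2,\qquad i_\ell(U)=0,\qquad i_\ell(D_s)=\max\{0,1-s/\ell\},\qquad i(D_s)=1.$$
The measures $D_s$ and $U$ agree on blocks of length at most $s$, so $D_s\to U$.

### Part (a)

For $s\ge1$, choose a periodic measure $P_s$ with $d(P_s,D_s)<1/s$ and
$$|i_\ell(P_s)-i_\ell(D_s)|<1/s\qquad\text{for all }\ell\le(s+1)^2.$$
For an infinite set $\mathcal N$ of positive integers, take a balanced pair with $V=\mathrm{St}(U;(P_s)_{s\in\mathcal N})$.

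On $V$ we have $i=0$ and $0\le a,h\le2$. Since $P_s\to U$, we also have $a_*(U)=h_*(U)=0$. Theorem 1 gives the four stated dimensions.

Balance gives $I_\ell=\min_Vi_\ell=0$ and $\hat I_\ell=\max_Vi_\ell\le1$. For $s\in\mathcal N$ and $s^2\le\ell\le(s+1)^2$,
$$\hat I_\ell\ge i_\ell(P_s)\ge1-2/s.$$
So $\limsup\hat I_\ell=1$. If $\mathcal N$ contains all positive integers, then $\hat I_\ell\to1$.

Alternatively, choose $\mathcal N=\{s_1<s_2<\cdots\}$ so that $s_{j+1}$ exceeds $j$ times each of the periods of $P_{s_1},\dots,P_{s_j}$. Take $\ell=s_{j+1}$.

For $s\in\mathcal N$ with $s\le s_j$, the value $i_\ell(P_s)$ is at most $1/\ell$ times the logarithm of the period, and hence at most $1/j$. For $s\ge\ell$, we have $i_\ell(D_s)=0$, so $i_\ell(P_s)<1/s\le1/j$. By (4), $\hat I_\ell\le1/j+2/\ell$. Thus $\liminf\hat I_\ell=0$.

### Part (b)

Let $\overline{\mathbb N}=\{1,2,\dots,\infty\}$ be the one-point compactification of the positive integers. Let $\Omega=\prod_{s\ge1}\overline{\mathbb N}$, a compact metrizable space. Let $\Omega_0$ be the set of points whose coordinates are all finite. Both $\Omega_0$ and its complement are dense.

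Suppose measures $\beta$ and $\lambda_{s,j}$, for $s\ge1$ and $j\in\overline{\mathbb N}$, satisfy
$$\lim_{j\to\infty}\lambda_{s,j}=\lambda_{s,\infty},\qquad\lim_{s\to\infty}\sup_jd(\lambda_{s,j},\beta)=0.\tag{14}$$
For each $x\in\Omega$, choose a balanced pair $Z_x$ with $V(Z_x)=\mathrm{St}(\beta;(\lambda_{s,x_s})_s)$.

*Claim: for every block quantity $Q$, the map $x\mapsto Q(Z_x)$ is continuous.*

Let $F$ be a block statistic. Substituting the marginals of a measure for both kinds of block distribution turns $F$ into a continuous function $\Phi$ on $\mathcal M(\Sigma^2)$. By balance,
$$\liminf_nF(Z_x{\upharpoonright}n)=\min_{V(Z_x)}\Phi=\inf_s\phi_s(x_s),$$
where
$$\phi_s(j)=\min_{0\le\theta\le1}\Phi\big((1-\theta)\beta+\theta\lambda_{s,j}\big).$$
By (14), each $\phi_s$ is continuous on $\overline{\mathbb N}$, and $\phi_s\to\Phi(\beta)$ uniformly. Also $\phi_s\le\Phi(\beta)$. So the infimum is the uniform limit of the continuous functions $\min_{s\le N}\phi_s(x_s)$. This proves the claim.

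We use two families satisfying (14).

* **For $\mathrm{Mdim}$:** take $\beta=U$ and $\lambda_{s,\infty}=D_s$. For finite $j$, let $\lambda_{s,j}$ be periodic and within $1/(s+j)$ of $D_s$. By Theorem 1, $\mathrm{Mdim}(Z_x)$ is $0$ on $\Omega_0$ and $1$ off $\Omega_0$.

* **For $\mathrm{mdim}^\circ$:** choose periodic measures $R_s\to D_0$, and put $D_\infty=U$. Take $\beta=\frac12(D_0+U)$ and $\lambda_{s,j}=\frac12(R_s+D_{s+j})$. Then $i(\beta)=\frac12$, $i(\lambda_{s,j})=\frac12$ for finite $j$, and $i(\lambda_{s,\infty})=0$. So $\mathrm{mdim}^\circ(Z_x)$ is $\frac12$ on $\Omega_0$ and $0$ off $\Omega_0$.

In either case the dimension is a function $\psi(x)$ with two values, $0$ and $2\tau$, each taken on a dense set. Here $\tau=\frac12$ in the first case and $\tau=\frac14$ in the second.

Suppose that $\limsup_\ell|Q_\ell(Z_x)-\psi(x)|<\tau$ for every $x$. Then the closed sets
$$E_N^\pm=\{x:\pm(Q_\ell(Z_x)-\tau)\ge0\text{ for all }\ell\ge N\}$$
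cover $\Omega$. Moreover, $\psi=2\tau$ on $E_N^+$ and $\psi=0$ on $E_N^-$. By Baire's theorem, one of these sets has nonempty interior. This contradicts the density of both level sets of $\psi$. ∎
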